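\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\title{The restriction problem for partitions without long rows or columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{symmetric functions, restriction coefficients, plethysm, zeros of polynomials}
\subjclass{05E05, 05E10, 68Q15}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\begin{document}

\begin{abstract}
The restriction coefficient $r_\lambda^\mu$ is the multiplicity of the Specht module $V_\mu$ in the Schur module $\mathbb S^\lambda\mathbb C^n$. Lee proved that it vanishes unless $|\lambda\cap\hat\mu|\ge 2|\hat\mu|-|\lambda|$, where $\hat\mu$ is $\mu$ without its first part. We prove that this inequality is also sufficient when the rows and columns of $\lambda$ and $\hat\mu$ are short compared to $|\lambda|-|\hat\mu|$ and $|\hat\mu|$. The hypothesis is optimal up to a constant.

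In nearly the same range, we prove that $r_\lambda^\mu$ has a combinatorial interpretation in the sense of $\SP$. This covers almost all pairs $\lambda\vdash d$, $\mu\vdash n$ whenever $n^{3/4+\varepsilon}\le d-n\le n^{2-\varepsilon}$. We prove both results for the stable and surjective restriction coefficients and for their inverses as well. The main tool is a zero-free region for Schur functions in the power sum variables.
\end{abstract}
\maketitle

\section{Introduction}
Let $\lambda$ and $\mu$ be partitions and let $n=|\mu|$. The permutation matrices form a copy of $\Sym_n$ inside $GL_n(\mathbb C)$, so the Schur module $\mathbb S^\lambda\mathbb C^n$ is a direct sum of Specht modules. The multiplicity
\[r_\lambda^\mu=\dim\operatorname{Hom}_{\Sym_n}(V_\mu,\mathbb S^\lambda\mathbb C^n)\]
is called a \emph{restriction coefficient}. When is it nonzero, and what does it count?

The second question is the \emph{restriction problem} \cite{OZ}. Answers have been published for special shapes: for example, when $\lambda$ has at most three columns \cite{Lee3}, and in cases involving hooks or the trivial and sign representations \cite{Nar,NPPS}. In this paper, we will answer both questions for a class of pairs that includes the typical ones.

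Lee \cite{Lee} assembled the numbers $r_\lambda^\mu$ into an operator, the Frobenius transform, and related them to four other families. These are the surjective restriction coefficients $t_\lambda^\mu$, the stable restriction coefficients $a_\lambda^\mu$, and the entries $u_\lambda^\mu$ and $b_\lambda^\mu$ of the two inverse matrices. He showed that $t_\lambda^\mu$ and $a_\lambda^\mu$ vanish unless
\begin{equation}\label{eq:lee}
|\lambda\cap\mu|\ge 2|\mu|-|\lambda|,
\end{equation}
and that so does $r_\lambda^\nu$ if $\hat\nu=(\nu_2,\nu_3,\ldots)$ equals $\mu$ \cite[Theorems~2, 3, and~8]{Lee}. Our first theorem is a converse. Define the \emph{width} $w(\lambda)=\max(\lambda_1,\ell(\lambda),1)$.

\begin{theorem}\label{thm:vanishing}
There is a constant $c_0>0$ with the following property. Let $\Delta=|\lambda|-|\mu|>0$ and suppose that
\[w(\lambda)^2w(\mu)\le c_0\Delta^2\qquad\text{and}\qquad w(\lambda)\le c_0|\mu|.\]
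Then each of $t_\lambda^\mu$, $a_\lambda^\mu$, $u_\lambda^\mu$, $b_\lambda^\mu$, and each $r_\lambda^\nu$ with $\hat\nu=\mu$, is nonzero if and only if \eqref{eq:lee} holds.
\end{theorem}

The theorem becomes false if the first $c_0$ is replaced by $12$ (Example~\ref{ex:sharp}). A hypothesis like the second is needed because $\mathbb S^\lambda\mathbb C^n=0$ for $\ell(\lambda)>n$.

Following Pak \cite{Pak}, we take a \emph{combinatorial interpretation} to mean membership in $\SP$. That is, the numbers count objects of polynomial size that can be recognized in polynomial time.

\begin{theorem}\label{thm:count}
There is a constant $c_0>0$ with the following property. Consider pairs $(\lambda,\mu)$ with $\Delta=|\lambda|-|\mu|>0$.
\begin{enumerate}[label=(\alph*)]
\item The numbers $a_\lambda^\mu$, $|u_\lambda^\mu|$, and $|b_\lambda^\mu|$ are in $\SP$ on the pairs satisfying
\[w(\lambda)^2\bigl(w(\mu)+\log^{14}|\lambda|\bigr)\le c_0\Delta^2.\]
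\item The numbers $r_\lambda^\mu$ and $t_\lambda^\mu$ are in $\SP$ on the pairs satisfying $\mu\ne\emptyset$ and
\[\max(w(\lambda),w(\mu))^3\log|\lambda|\le c_0\,\Delta\min(\Delta,|\mu|).\]
\end{enumerate}
\end{theorem}

For example, part (a) with $\mu=\emptyset$ interprets the dimension of the $\Sym_n$-invariants in $\mathbb S^\lambda\mathbb C^n$, for large $n$, whenever $w(\lambda)$ is at most a small multiple of $|\lambda|/\log^7|\lambda|$. Almost all partitions of $n$ have width $O(\sqrt n\log n)$ \cite{EL}, so we also obtain the following.

\begin{coro}
Fix $\varepsilon>0$, and let $n\to\infty$ with $n^{3/4+\varepsilon}\le d-n\le n^{2-\varepsilon}$. On a proportion $1-o(1)$ of the pairs $\lambda\vdash d$, $\mu\vdash n$, the coefficient $r_\lambda^\mu$ agrees with a single $\SP$ function, and it is nonzero exactly when $|\lambda\cap\hat\mu|\ge2|\hat\mu|-|\lambda|$.
\end{coro}

We do not solve the restriction problem for all pairs. Moreover, the objects that we count are Littlewood--Richardson tableaux carrying numerical labels, and they are far less natural than the tableaux alone.

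The closest earlier work is that of Pak and Slonim \cite{PS}, who proved that almost all Kronecker coefficients are in $\SP$. We borrow two ideas from it. One is to pay for negative terms out of an explicit positive term, which they attribute to Pak and Robichaux. The other is to remove fractions by rounding along the rows and columns of an array. The analytic input here is different. Their main term has the order of magnitude of the contribution of the identity permutation. For the inner products that we meet, these two quantities may differ by an exponential factor, and we locate the main term at a saddle point instead.

In Section~\ref{sec:schur}, we will prove the following theorem, on which everything else rests.

\begin{theorem}\label{thm:schur}
Let $C_0=1200$. As a polynomial in the power sums, $s_\lambda$ is nonzero whenever $p_1=1$ and $|p_j|\le(C_0w(\lambda))^{1-j}$ for all $j\ge2$.
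\end{theorem}

In Section~\ref{sec:plethysm}, we will find similar regions for the plethysms that occur in the Frobenius transform. In Section~\ref{sec:pairing}, we will show that two symmetric functions with large zero-free regions have a positive inner product, and we will give a counting rule for it (Theorem~\ref{thm:pairing}). Finally, in Section~\ref{sec:proofs}, we will deduce Theorems~\ref{thm:vanishing} and~\ref{thm:count}.

\section{Preliminaries}
We use the standard notation for symmetric functions \cite[Chapter~I]{Mac}. In particular, $\Lambda_D$ is the group of integral symmetric functions of degree $D$, and $c^\lambda_{\rho\beta}$ is a Littlewood--Richardson coefficient. Let
\[H=1+h_1+h_2+\cdots,\qquad H_+=H-1,\qquad G=h_2+h_3+\cdots.\]
The Lyndon symmetric function $L_k=\frac1k\sum_{d\mid k}\mu(d)p_d^{k/d}$ is Schur positive. Let $L=L_1+L_2+\cdots$. By \cite[Theorem~7]{Lee}, which includes formulas of Littlewood and of Assaf and Speyer \cite{AS},
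\begin{gather*}
r_\lambda^\mu=\langle s_\lambda,s_\mu[H]\rangle,\qquad t_\lambda^\mu=\langle s_\lambda,s_\mu[H_+]\rangle,\qquad a_\lambda^\mu=\langle s_\lambda,s_\mu[H_+]\,H[H_+]\rangle,\\
|u_\lambda^\mu|=\langle s_{\lambda^T},s_{\mu^T}[L]\rangle,\qquad |b_\lambda^\mu|=\langle s_{\lambda^T},s_{\mu^T}[L]\,H\rangle.
\end{gather*}

As in \cite[Theorem~1]{Lee}, we separate the term $h_1=L_1$ using the plethystic addition formula. This gives
\begin{align}
t_\lambda^\mu&=\sum_{\rho,\alpha,\beta}c^\lambda_{\rho\beta}c^\mu_{\rho\alpha}\langle s_\beta,s_\alpha[G]\rangle,\label{eq:t}\\
a_\lambda^\mu&=\sum_{\rho,\alpha,\beta}c^\lambda_{\rho\beta}c^\mu_{\rho\alpha}\langle s_\beta,s_\alpha[G]\,H[H_+]\rangle,\label{eq:a}\\
|u_\lambda^\mu|&=\sum_{\rho,\beta,\alpha^2,\alpha^3,\ldots}c^{\lambda^T}_{\rho\beta}\,\langle s_{\mu^T},s_\rho s_{\alpha^2}s_{\alpha^3}\cdots\rangle\,\Bigl\langle s_\beta,\prod_{k\ge2}s_{\alpha^k}[L_k]\Bigr\rangle.\label{eq:u}
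\end{align}
In every nonzero term, $\beta$ has width at most $w(\lambda)$, and $\alpha$ and the $\alpha^k$ have width at most $w(\mu)$. Writing $m=|\mu|-|\rho|$, we also have
\begin{equation}\label{eq:sizes}
|\beta|=\Delta+m\qquad\text{and}\qquad|\mu|-|\lambda\cap\mu|\le m\le\Delta.
\end{equation}
The last inequality holds because $G$ and $L-L_1$ start in degree $2$. By the Pieri rule,
\begin{equation}\label{eq:rb}
r_\lambda^\mu=\sum_{\mu/\nu\text{ horizontal strip}}t_\lambda^\nu,\qquad|b_\lambda^\mu|=\sum_{\lambda/\nu\text{ vertical strip}}|u_\nu^\mu|.
\end{equation}

Partitions are encoded in unary. A function is \emph{in $\SP$ on a set} if it agrees on that set with a $\SP$ function. Nonnegative integer functions computable in polynomial time are in $\SP$. So are sums of $\SP$ functions over objects of polynomial size recognizable in polynomial time, such as Littlewood--Richardson tableaux.

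\begin{defi}
Let $R\ge1$. We say that $f\in\Lambda_D$ is \emph{$R$-zero-free} if $f\ne0$ for all complex values of the power sums with $p_1=1$ and $|p_j|\le R^{1-j}$ for $j\ge2$. We write $f_0$ for the coefficient of $p_1^D$ in $f$.
\end{defi}

Products of $R$-zero-free functions are $R$-zero-free, and the property is preserved when $R$ increases. Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

\section{A zero-free region for Schur functions}\label{sec:schur}
In this section, we will prove Theorem~\ref{thm:schur}, which says that $s_\lambda$ is $C_0w(\lambda)$-zero-free. We write $s_\lambda$ as a Wronskian, as in \cite{BHSS}, and build up the Wronskian one column at a time.

Let $w=w(\lambda)$ and $X=\{0,1,\ldots,2w-1\}$. For a function $f$ on a subset of $X$, let
\[\|f\|=\sum_{k\ge0}(4w)^k\max\bigl|f[a_0,\ldots,a_k]\bigr|,\]
where the maximum is over the divided differences of $f$ at $k+1$ distinct points of its domain. For $f$ defined on $X$, let $(Tf)(a)=af(a-1)$, with $(Tf)(0)=0$.

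\begin{lemma}\label{lem:norm}
We have $\|fg\|\le\|f\|\,\|g\|$ and $\|Tf\|\le6w\|f\|$. For fixed $b$, the function $a\mapsto f[a,b]$ has norm at most $\|f\|/(4w)$.
\end{lemma}
\begin{proof}
The first claim follows from the Leibniz rule for divided differences, and the last is immediate. For $a_0<\cdots<a_k$, the Leibniz rule gives
\[(Tf)[a_0,\ldots,a_k]=a_0f[a_0-1,\ldots,a_k-1]+f[a_1-1,\ldots,a_k-1],\]
where the first term is absent if $a_0=0$ and the second is absent if $k=0$. Hence $\|Tf\|\le(2w+4w)\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Fix $p_2,p_3,\ldots$ in the stated region. Regard $p_1=u$ as a variable and put $v=1/u$. The polynomials $A_a(u)=a!\,h_a$ are monic and satisfy $A_a'=aA_{a-1}$. For $S=\{a_1,\ldots,a_k\}$, define the polynomial $F_S$, with $F_S(0)=1$, by
\[\Wr(A_{a_1},\ldots,A_{a_k})=\prod_{i<j}(a_j-a_i)\cdot u^{\sum a_i-\binom k2}F_S(v).\]
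Let $S^*=\{\lambda_i+w-i:1\le i\le w\}\subseteq X$. By the Jacobi--Trudi identity, $F_{S^*}(1)$ is a nonzero multiple of the value of $s_\lambda$ at $p_1=1$.

For $a\in X\setminus S$, define the power series $U_S(a)=v\partial_v\log(F_{S\cup a}/F_S)$. Jacobi's identity $\Wr(\Wr(S,b),\Wr(S,a))=\Wr(S)\Wr(S,b,a)$ becomes
\[\frac{F_SF_{S\cup a\cup b}}{F_{S\cup a}F_{S\cup b}}=1-U_S[a,b].\]
Therefore,
\begin{equation}\label{eq:rec}
U_{S\cup b}(a)=U_S(a)+v\partial_v\log\bigl(1-U_S[a,b]\bigr).
\end{equation}

First, we bound $U_\emptyset$. Let $Q(a)=F_{\{a+1\}}/F_{\{a\}}$. Newton's identity for $h_{a+1}$ reads
\[Q=1+\sum_{j\ge2}p_jv^jP_{j-1},\qquad\text{where }P_0=1\text{ and }P_i=T(Q^{-1}P_{i-1}).\]
Give a series $\sum f_nv^n$ the norm $\sum\|f_n\|4^n$. Suppose that the terms of $Q-1$ of order less than $n$ have norm at most $1/6$. By Lemma~\ref{lem:norm}, the terms of $P_i$ of order less than $n$ have norm at most $(12w)^i$. So the terms of $Q-1$ of order at most $n$ have norm at most
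\[\sum_{j\ge2}(C_0w)^{1-j}4^j(12w)^{j-1}=\frac16.\]
By induction, $Q-1$ has norm at most $1/6$. Since $A_a'=aA_{a-1}$, we have $U_\emptyset=T(1-Q^{-1})$, which thus has norm at most $2w$.

Now, add the elements of $S^*$ one at a time, obtaining sets $S_0,\ldots,S_w$. Let
\[\Phi_k(x)=\frac1{4w}\sum_{n\ge1}\bigl\|[v^n]U_{S_k}\bigr\|\,x^n.\]
We have shown that $\Phi_0(4)\le1/2$. By \eqref{eq:rec} and Lemma~\ref{lem:norm}, we have, coefficient by coefficient,
\[\Phi_{k+1}\le\Phi_k+\frac1{4w}\cdot\frac{x\Phi_k'}{1-\Phi_k}.\]
Let $\Psi(\tau,x)$ be the power series in $x$ that solves $\Psi_\tau=x\Psi_x/(1-\Psi)$ with $\Psi(0,x)=\Phi_0(x)$. The coefficients of both sides of this equation are nonnegative and increasing in $\tau\ge0$. By induction, $\Phi_k\le\Psi(k/(4w),x)$ coefficientwise. Differentiation shows that $\Psi$ is the formal solution of
\[\Psi=\Phi_0\bigl(xe^{\tau/(1-\Psi)}\bigr).\]
Solve this equation by iteration, starting from $0$. For $\tau\le1/4$, every iterate is at most $1/2$ at $x=2$, because $2e^{1/2}<4$. Hence $\Phi_k(2)\le1/2$ for all $k\le w$.

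The series $vF_{S^*}'/F_{S^*}$ is a sum of values of the $U_{S_k}$, so it converges for $|v|<2$. It follows that $F_{S^*}(1)\ne0$.
\end{proof}

\section{Zero-free regions for plethysms}\label{sec:plethysm}
We now treat the plethysms in \eqref{eq:t}--\eqref{eq:u}. The Lyndon symmetric functions are the easiest.

\begin{prop}\label{prop:lie}
For $k\ge2$, the function $s_\alpha[L_k]$ is $4C_0\sqrt{w(\alpha)}$-zero-free.
\end{prop}
\begin{proof}
Let $R=4C_0\sqrt{w(\alpha)}$ and $q_j=p_j[L_k]$. In the region in question, $|kq_1-1|\le kR^{-k/2}\le1/2$ and $|q_j|\le R^{k(1-j)}$. So for $j\ge2$,
\[|q_j/q_1^j|\le(4k^2R^{-k})^{j-1}\le(C_0w(\alpha))^{1-j}.\]
Now apply Theorem~\ref{thm:schur}.
\end{proof}

\begin{prop}\label{prop:G}
There is a constant $C_1$ with the following property. Let $\epsilon\in\{0,1\}$ and $\alpha\vdash m$ with $m+\epsilon\ge1$, and let $D\ge\max(2m,C_1)$. Then the degree $D$ part of $s_\alpha[G]\,H[H_+]^\epsilon$ is $R$-zero-free, where
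\[R=\begin{cases}C_1\max\bigl(\sqrt{w(\alpha)},\,D/m\bigr)&\text{if }\epsilon=0;\\ C_1\max\bigl(\sqrt{w(\alpha)},\,\log^7D\bigr)&\text{if }\epsilon=1.\end{cases}\]
\end{prop}

Before the proof, we record three elementary properties of $\phi(t)=e^t-1-t$.
\begin{enumerate}[label=(\roman*)]
\item In the unit disc and in a sector $|\arg t|\le c$, we have $|\phi(t)|\ge c|t|^2e^{|t|/2}$ and $\log(2\phi(t)/t^2)=O(|t|)$.
\item The distribution with generating function $\phi(Tz)/\phi(T)$ has mean $2+\Theta(T)$ and variance $\Theta(T)$, uniformly in $T>0$.
\item For $T>0$ and $|\theta|\le\pi$, we have $|\phi(Te^{i\theta})|\le\phi(T)e^{-cT\theta^2}$.
\end{enumerate}
For bounded arguments, these follow from $\phi(t)=t^2/2+t^3/6+\cdots$ and the positivity of the coefficients. For large arguments, they follow from $\phi(t)=e^t(1-(1+t)e^{-t})$ when $|\arg t|\le1$ and from the triangle inequality otherwise.

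\begin{proof}[Proof of Proposition~\ref{prop:G}]
Fix $p_1=1$ and $|p_j|\le R^{1-j}$. Let $A(t)$ be the value of $s_\alpha[G]H[H_+]^\epsilon$ at the power sums $p_jt^j$, divided by $(s_\alpha)_0$. We must show that $[t^D]A\ne0$. We will compare $A$ with
\[A_0(t)=\phi(t)^m\exp\bigl(\epsilon(e^t-1)\bigr),\]
which is the case $p_2=p_3=\cdots=0$. We take $C_1$ as large as needed.

\emph{Step 1: the unperturbed series.} Choose $r\ge0$ so that the distribution with generating function $A_0(rz)/A_0(r)$ has mean $D$, with $r=0$ if $D=2m$. Let $\sigma^2$ be its variance, and put
\[V=mr+\epsilon re^r,\qquad K=1+\epsilon r,\qquad\eta=\frac{\sqrt{w(\alpha)}\,e^{-r/8}+1+r}{R}.\]
By (ii), we have $V=\Theta(D-2m)$ and $cV\le\sigma^2\le CKV$. Also, $r\le CD/m$ if $\epsilon=0$, and $r\le\log D$ if $\epsilon=1$. Hence,
\begin{equation}\label{eq:eta}
\eta K^6\le C/C_1.
\end{equation}
Suppose that $r>0$. By (iii) and $\re e^t\le e^{\re t}$, for $|\log(T/r)|\le1/K$ and $|\theta|\le\pi$ we have
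\begin{equation}\label{eq:decay}
|A_0(Te^{i\theta})|\le A_0(T)e^{-cV\theta^2/K}.
\end{equation}

The coefficients of $\phi$ are log-concave, and so are those of $\exp(e^t-1)$ \cite{BC}. So our distribution is log-concave. By Jensen's inequality, its mass at its mean $D$ is at least $e^{-\mathcal H}$, where $\mathcal H$ is its entropy. Any distribution on the integers satisfies $e^{2\mathcal H}\le2\pi e(\sigma^2+1/12)$ \cite[Chapter~8]{CT}. With $J_0(\theta)=A_0(re^{i\theta})/A_0(r)$, we conclude that
\begin{equation}\label{eq:main}
\int_{-\pi}^\pi J_0(\theta)e^{-iD\theta}\,d\theta\ge c(KV)^{-1/2}.
\end{equation}

\emph{Step 2: the perturbation.} Let $T=|t|\le3(1+r)$. Put $x_j=\sum_{k\ge1}p_{jk}t^{jk}/k$ and $x=x_1-t$, so that $|x|\le T^2/R$. The value of $p_j[G]$ is $q_j=e^{x_j}-1-p_jt^j$. For $j\ge2$, we have $|x_j|\le2R(T/R)^j\le T/10$, and so
\[|q_j|\le4R^2(T/R)^{2j}e^{T/10}.\]
Regard $s_\alpha$, evaluated at the power sums $y,q_2,q_3,\ldots$, as a polynomial in $y$. By Theorem~\ref{thm:schur}, its roots $y_1,\ldots,y_m$ satisfy
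\[|y_i|\le\sup_{j\ge2}\bigl(|q_j|(C_0w(\alpha))^{j-1}\bigr)^{1/j}\le C\frac{\sqrt{w(\alpha)}}RT^2e^{T/10}.\]
Since $q_1=e^x\phi(t)+(1+t)(e^x-1)$, it follows that
\begin{equation}\label{eq:factor}
q_1-y_i=e^x\phi(t)+O\Bigl(\frac{\sqrt{w(\alpha)}+1+r}R\,T^2e^{T/10}\Bigr).
\end{equation}
The logarithm of the value of $H[H_+]$ is $\sum_j(e^{x_j}-1)/j$. Thus
\begin{equation}\label{eq:A}
A(t)=\prod_{i=1}^m(q_1-y_i)\cdot\exp\Bigl(\epsilon\bigl(e^t-1+O(T^2e^T/R)\bigr)\Bigr).
\end{equation}
By (i), on the unit disc $A/A_0$ has an analytic logarithm of size $O(\eta(m+\epsilon))$. Evaluating at $t=0$ settles the case $D=2m$. From now on, $r>0$.

Write $t=re^z$, and define $\psi$ and $\delta$ by
\[A_0(t)=(t^2/2)^me^{\psi(z)},\qquad A(t)=A_0(t)e^{\delta(z)}.\]
Let $z_1=10$ if $r\le e^{-10}$. Otherwise, let $z_1$ be a small constant times $1/K$. Then $\psi$ and $\delta$ are analytic for $|z|\le z_1$, and there
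\begin{equation}\label{eq:bounds}
|\psi(z)|\le CV,\qquad|\delta(z)-\delta(0)|\le C\eta V.
\end{equation}
In the first case, this follows from the Schwarz lemma on the unit disc in $t$. In the second case, it follows from (i), \eqref{eq:factor}, and \eqref{eq:A}, since $m\le CV$; in fact, there $|\delta(z)|\le C\eta V$.

\emph{Step 3: the saddle point.} We have $\psi''(0)=\sigma^2\ge cV$. By \eqref{eq:bounds} and Cauchy's estimates, for $|z|\le z_1/2$,
\[\psi'(z)-\psi'(0)+\delta'(z)=\sigma^2z+O(VK^3|z|^2+\eta KV).\]
By \eqref{eq:eta} and Rouch\'e's theorem, this function has a zero $z_0=O(\eta K)$. Let
\[\xi(z)=\psi(z_0+z)-\psi(z_0)-\psi(z)+\psi(0)+\delta(z_0+z)-\delta(z_0).\]
Then $\xi$ has a double zero at $0$, and it is $O(\eta K^2V)$ for $|z|\le3z_1/4$. Hence $|\xi(z)|\le C\eta K^4V|z|^2$ there.

Let $J(\theta)=A(re^{z_0+i\theta})/A(re^{z_0})$. For $|\theta|\le\min(\pi,z_1/2)$, we have $J=J_0e^{\xi(i\theta)}$. By \eqref{eq:decay}, the integral of $|J-J_0|$ over this range is at most
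\[\int_{\mathbb R}C\eta K^4V\theta^2e^{-cV\theta^2/K}\,d\theta\le C\eta K^6(KV)^{-1/2}.\]

If $r\le e^{-10}$, this range is the whole circle. Otherwise, $V\ge cD$. In that case, (iii), \eqref{eq:factor}, \eqref{eq:A}, and the inequality $T^2e^{T/10}\le C\phi(T)e^{-T/2}$ show that \eqref{eq:decay} holds with $A$ on the left and an extra factor $e^{C\eta V}$ on the right. By \eqref{eq:bounds}, we also have $|A(re^{z_0})|\ge A_0(|re^{z_0}|)e^{-C\eta K^2V}$. So $|J|$ and $|J_0|$ are at most $e^{-cD/K^3}$ on the rest of the circle.

Both errors are small compared with \eqref{eq:main}. Therefore, $\int Je^{-iD\theta}\,d\theta\ne0$, which means that $[t^D]A\ne0$.
\end{proof}

\section{Inner products of zero-free symmetric functions}\label{sec:pairing}
Let us say that a family of homogeneous symmetric functions is \emph{efficient} if its members can be evaluated in polynomial time at given values of the power sums in a cyclotomic field. By Newton's identities and the Jacobi--Trudi identity, the Schur functions are efficient. So are the homogeneous parts of the products of plethysms in \eqref{eq:t}--\eqref{eq:u}. Partial derivatives and graded pieces of such functions can be computed by interpolation.

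\begin{theorem}\label{thm:pairing}
There is a constant $c_1>0$ with the following property. Let $f,g\in\Lambda_D$ be Schur positive. Suppose that $f$ is $R$-zero-free and $g$ is $R'$-zero-free, where $R,R'$ are positive integers with $RR'\le c_1D$.
\begin{enumerate}[label=(\alph*)]
\item Then $\langle f,g\rangle>0$.
\item Suppose also that $f=s_\beta$ with $\ell(\beta)\le D/\log D$, and that $g$ belongs to a fixed efficient family. Then $\langle f,g\rangle-M$ is in $\SP$, as a function of $\beta,g,R,R'$ and an integer $M$ with $0\le M\le2^{-D-1}D!\,f_0g_0$.
\end{enumerate}
\end{theorem}

Throughout this section, $B$ is a large constant integer, and $c_1$ is small in terms of $B$. Note that $D\ge1/c_1$ is then large. The index $j$ runs over $2,\ldots,D$, and $n_j=\lfloor D/j\rfloor$.

\subsection{The saddle point}
Write $f=\sum_\tau f_\tau p_1^{D-|\tau|}p_\tau$, where $\tau$ has no part equal to $1$, and similarly for $g$. Let
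\[R_j=\lceil\sqrt D\rceil B^j,\qquad\gamma_j=jR_j(R')^{j-1}.\]
With $z^\tau=\prod_iz_{\tau_i}$, define
\[\tilde f(z)=\sum_\tau\frac{(D-|\tau|)!}{D!}\,\frac{f_\tau}{f_0}\,(\gamma_jz_j)_j^\tau,\qquad\tilde g(z)=\sum_\tau\frac{g_\tau}{g_0}\,(jz_j/\gamma_j)_j^\tau.\]
These polynomials have constant term $1$, total degree at most $D$, and degree at most $n_j$ in $z_j$. Since the $p_\lambda$ are orthogonal with $\langle p_\lambda,p_\lambda\rangle=\prod_ii^{m_i(\lambda)}m_i(\lambda)!$,
\begin{equation}\label{eq:fock}
\langle f,g\rangle=D!\,f_0g_0\sum_\tau\Bigl(\prod_jm_j(\tau)!\Bigr)\,[z^\tau]\tilde f\cdot[z^\tau]\tilde g.
\end{equation}
In this section, we write $\|z\|=\max_j|z_j|/R_j$.

\begin{lemma}\label{lem:polydisc}
The polynomials $\tilde f$ and $\tilde g$ have no zeros with $\|z\|\le1$.
\end{lemma}
\begin{proof}
For $\tilde g$, this is the hypothesis. For $\tilde f$, we use the Schur--Szeg\H{o} composition theorem \cite[Section~16]{Mar}. It says that if $\sum_{k\le D}\binom Dka_kv^k$ and $\sum_{k\le D}\binom Dkb_kv^k$ have no zeros in $|v|\le r_1$ and $|v|\le r_2$ respectively, then $\sum\binom Dka_kb_kv^k$ has none in $|v|\le r_1r_2$.

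Take the first polynomial to be $\sum_\tau f_\tau p_\tau v^{|\tau|}$ with $|p_j|\le R^{1-j}$, and take $r_1=1$. Take $b_k=(D-k)!/D!$, so that the second polynomial is $\sum_{k\le D}v^k/k!$. For $|v|\le D/4$, it differs from $e^v$ by less than $(e/4)^D<e^{-D/4}$, so we may take $r_2=D/4$. Thus $\tilde f(z)\ne0$ when $|\gamma_jz_j|\le(D/4)^jR^{1-j}$ for all $j$. For small $c_1$, this region contains $\|z\|\le1$.
\end{proof}

Let $j_0=\lfloor D^{2/3}\rfloor$, and for complex numbers $z,z'$, let
\[E_j(z,z')=\exp\Bigl(B^{-j/2}(|z|+|z'|)+4B^{-2j}(|z|^2+|z'|^2)\Bigr).\]

\begin{lemma}\label{lem:saddle}
There are rational vectors $a,a'$, supported on $j\le j_0$ and with $|a_j|,|a_j'|\le3D/R_j$, such that for all complex vectors $z,z'$,
\[\left|\frac{\tilde f(a+z)\tilde g(a'+z')}{\tilde f(a)\tilde g(a')}e^{-a'\cdot z-a\cdot z'}-1\right|\le\prod_jE_j(z_j,z_j')-1.\]
If $f$ and $g$ are efficient, then $a$ and $a'$ can be computed in polynomial time.
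\end{lemma}
\begin{proof}
Let $\|a\|\le1/2$. By Lemma~\ref{lem:polydisc}, we can write $\tilde f(a+sz)/\tilde f(a)=\prod_{i=1}^D(1-s\omega_i)$ with $|\omega_i|\le2\|z\|$. In particular, $|\partial_j\log\tilde f(a)|\le2D/R_j$. For every complex $\omega$, we have $|(1-\omega)e^\omega-1|\le e^{|\omega|^2}-1$. Hence,
\begin{equation}\label{eq:global}
\left|\frac{\tilde f(a+z)}{\tilde f(a)}e^{-z\cdot\nabla\log\tilde f(a)}-1\right|\le e^{4D\|z\|^2}-1\le\exp\Bigl(4\sum_jB^{-2j}|z_j|^2\Bigr)-1.
\end{equation}
The same statements hold for $\tilde g$.

Consider the map $(a,a')\mapsto(\nabla\log\tilde g(a'),\nabla\log\tilde f(a))$, with the coordinates $j>j_0$ replaced by $0$. It sends the complex ball of radius $1/2$ into the ball of radius $2B^{-4}$. By Cauchy's estimates, it contracts the ball of radius $1/4$ by a factor of at least $2$. Iterating $O(D)$ times from $0$, with rounding, we obtain rational vectors satisfying the stated bounds and
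\[|a_j'-\partial_j\log\tilde f(a)|\le B^{-j/2},\qquad|a_j-\partial_j\log\tilde g(a')|\le B^{-j/2}\]
for $j\le j_0$. For $j>j_0$, these inequalities follow from $2D/R_j\le B^{-j/2}$. Now combine them with \eqref{eq:global}.
\end{proof}

\subsection{An exact quadrature rule}
Next, we write \eqref{eq:fock} as a weighted sum of values of $\tilde f\tilde g$, with almost all of the weight near $(a,a')$.

\begin{lemma}\label{lem:quad}
Given $a,a'$, one can compute in polynomial time finite sets $Y_j\subset\Q(i)^2$ and weights $\kappa_j\colon Y_j\to\Q(i)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $0\le k,l\le n_j$, we have $\sum\kappa_j(y,y')y^k(y')^l=k!\,\delta_{kl}$.
\item Write $z=y-a_j$, $z'=y'-a_j'$, and $\tilde\kappa_j=\kappa_j\exp(a_ja_j'+a_j'z+a_jz')$. Then
\[\Bigl|\sum\tilde\kappa_j-1\Bigr|\le\epsilon_j\quad\text{and}\quad\sum|\tilde\kappa_j|E_j(z,z')\le1+\epsilon_j,\quad\text{where }\sum_j\epsilon_j\le\frac1{100}.\]
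\item We have $\prod_j|Y_j|\le17^D$.
\end{enumerate}
\end{lemma}
\begin{proof}
First, let $j\le j_0$. Put $z=x_1+ix_2$ and $z'=x_1-ix_2$. Shifting the contours in a Gaussian integral gives
\[\frac1\pi\int_{\mathbb R^2}y^k(y')^le^{-yy'}\,dx_1\,dx_2=k!\,\delta_{kl}.\]
The integrand is entire in $x=(x_1,x_2)$. When both imaginary parts are at most $1$ in absolute value, it is bounded by $e^{O(D\log D)-|\re x|^2/2}$. By Poisson summation, the Riemann sum with mesh $D^{-2}$ over the square $|x_1|,|x_2|\le D^2$ therefore has error at most $e^{-5D^2}$.

Round the weights of this sum to within $e^{-D^5}$. Then make (a) exact by adding weights on $\{0,\ldots,n_j\}^2$, found by Lagrange interpolation. The added weights are at most $e^{-4D^2}$. These two changes affect the sums in (b) by at most $e^{-D^2}$. Before the changes, $\tilde\kappa_j=\pi^{-1}D^{-4}e^{-|z|^2}$. So (b) holds with $\epsilon_j=CB^{-j/2}+e^{-D}$.

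Next, let $j>j_0$, so that $a_j=a_j'=0$ and $n_j\le D^{1/3}$. Let $Y_j=2^j\{0,\ldots,n_j\}^2$. Let $\ell_k$ be the weights on $\{0,\ldots,n_j\}$ that extract the $k$th coefficient of a polynomial of degree at most $n_j$. Then
\[\kappa_j=\sum_{k=0}^{n_j}k!\,2^{-2jk}\,\ell_k\otimes\ell_k\]
satisfies (a). The term $k=0$ is the unit mass at $(0,0)$. The other terms have total absolute value at most $2^{-2j}e^{O(n_j\log D)}\le2^{-j}$. Since $E_j\le1+2^{-j}$ on $Y_j$, (b) holds with $\epsilon_j=3\cdot2^{-j}$.

Finally, $\prod_j|Y_j|\le D^{O(j_0)}\prod_j(1+D/j)^2\le D^{O(j_0)}\binom{2D}D^2\le17^D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairing}(a)]
Let $Y=\prod_jY_j$, ordered lexicographically. For $I=(y,y')\in Y$, let $\kappa(I)$, $\tilde\kappa(I)$, and $E(I)$ be the products over $j$ of $\kappa_j$, $\tilde\kappa_j$, and $E_j$. By \eqref{eq:fock} and Lemma~\ref{lem:quad}(a),
\[\langle f,g\rangle=\sum_{I\in Y}q_I,\qquad\text{where }q_I=D!\,f_0g_0\re\bigl(\kappa(I)\tilde f(y)\tilde g(y')\bigr)\in\Q.\]
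Let $q=D!\,f_0g_0\tilde f(a)\tilde g(a')e^{-a\cdot a'}$. By Lemma~\ref{lem:polydisc}, both $\tilde f(a)$ and $\tilde g(a')$ are at least $(1-3B^{-4})^D$. Since $|a\cdot a'|\le CB^{-4}D$, we have
\begin{equation}\label{eq:q}
q\ge2^{-D}D!\,f_0g_0>0.
\end{equation}
By Lemma~\ref{lem:saddle},
\begin{equation}\label{eq:minorant}
q_I\ge l_I:=q\bigl(\re\tilde\kappa(I)+|\tilde\kappa(I)|-|\tilde\kappa(I)|E(I)\bigr).
\end{equation}
By Lemma~\ref{lem:quad}(b), we have $\sum_Il_I\ge0.9q$. The result follows.
\end{proof}

\subsection{From weights to witnesses}
For the rest of this section, assume the hypotheses of Theorem~\ref{thm:pairing}(b). Each $q_I$ can be computed in polynomial time, but it need not be an integer. The next lemma adapts the rounding method of \cite{PS} to our sum.

\begin{lemma}\label{lem:round}
There are an explicit set $\Omega$ with $|\Omega|\le C^D$ and numbers $\epsilon(x,I)\in\{-1,0,1\}$, computable in polynomial time, such that
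\[\langle f,g\rangle=\sum_{I\in Y}\lfloor q_I\rfloor+\sum_{x\in\Omega}\sum_{I\in Y}\epsilon(x,I).\]
\end{lemma}
\begin{proof}
From the nodes, the weights, the $\gamma_j$, and $D!$, we can compute a common denominator $Z$ of all the $q_I$ with $D^{O(1)}$ digits. Let $P$ be the least prime greater than $2D$ that does not divide $Z$. Then $P=D^{O(1)}$. Let $N=\ell(\beta)$, and let $\Omega$ be the set of $N$-tuples of $P$th roots of unity, ordered lexicographically by exponents. Since $N\le D/\log D$, we have $|\Omega|\le C^D$.

Let $W(x)=\det(x_i^{i-k-\beta_i})_{i,k=1}^N$. By the bialternant formula, every symmetric function $\varphi$ of degree $D$ satisfies
\begin{equation}\label{eq:dft}
\sum_{x\in\Omega}W(x)\varphi(x)=P^N\langle s_\beta,\varphi\rangle.
\end{equation}
For $I=(y,y')$, let $\varphi_I$ be the degree $D$ part of
\begin{equation}\label{eq:phiI}
\kappa(I)\,g_0\,\tilde g(y')\,\frac1{1-p_1}\prod_j\exp\Bigl(\frac{\gamma_jy_jp_j}j\Bigr).
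\end{equation}
Then $\re\langle s_\beta,\varphi_I\rangle=q_I$. By Lemma~\ref{lem:quad}(a), summing \eqref{eq:phiI} over $(y_j,y_j')\in Y_j$ has the following effect in degrees at most $D$: the factor $\kappa_j$ and the $j$th exponential disappear, and $y_j'$ is replaced by $\gamma_jp_j/j$. In particular, $\sum_I\varphi_I=g$.

Let $\zeta$ be a primitive $P$th root of unity. Let $\pi\colon\Q(i,\zeta)\to\Q$ be the coordinate of $1$ in the basis $\zeta^k,i\zeta^k$, where $0\le k\le P-2$. Choose an integer $\bar P$ with $\bar PP^N\equiv1\pmod Z$, and define the array
\[A(x,I)=\bar P\,\pi\bigl(W(x)\varphi_I(x)\bigr).\]
Because $g$ is integral, each row sum $\sum_IA(x,I)$ is an integer. By \eqref{eq:dft}, each column sum $\sum_xA(x,I)$ is congruent to $q_I$ modulo $1$.

We claim that initial segments of rows and columns can be summed in polynomial time. Such a segment is a union of polynomially many product sets, in which each coordinate is fixed or free. For rows, the claim follows from the rule for summing \eqref{eq:phiI}. For columns, $\varphi_I(x)$ is a linear combination of the coefficients of $s^{D-k}v^k$ in $\prod_i\psi(x_i)$, where
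\[\psi(\xi)=\exp\Bigl(s\xi+\sum_j\gamma_jy_jv^j\xi^j/j\Bigr).\]
Now, $W(x)\prod_i\psi(x_i)$ is a determinant whose $i$th row depends only on $x_i$. Its sum over a product set is a single determinant of truncated series in $s$ and $v$. This proves the claim.

Replace each entry of $A$ by the increase in the floor of the running sum along its row, and call the result $A'$. Define $A''$ in the same way along columns. Each of $A'(x,I)$ and $A''(x,I)$ is the floor or the ceiling of $A(x,I)$. So $\epsilon=A'-A''$ takes values in $\{-1,0,1\}$. The total of $A'$ equals the total of $A$, and the total of $A''$ is smaller by $\sum_I(q_I-\lfloor q_I\rfloor)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairing}(b)]
The function $l_I$ in \eqref{eq:minorant} is a combination of three products over $j$. So its sums over initial segments of $Y$ can be computed to within $1$ by a deterministic polynomial-time algorithm with integer output. Let $\bar l_I$ be the successive differences of these outputs, starting from $0$. Then $\bar l_I\le l_I+2$, and the total $\bar l=\sum_I\bar l_I$ is computable and at least $0.9q-1$. By Lemma~\ref{lem:round},
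\begin{equation}\label{eq:rule}
\begin{split}
\langle f,g\rangle-M={}&\sum_I\bigl(\lfloor q_I\rfloor-\bar l_I+3\bigr)+\sum_{x,I}\bigl(1+\epsilon(x,I)\bigr)\\
&+\bigl(\bar l-(|\Omega|+3)|Y|-M\bigr).
\end{split}
\end{equation}
Every expression in parentheses is an integer computable in polynomial time. Those in the two sums are nonnegative, by \eqref{eq:minorant}. It remains to check the last one.

The polynomial $\sum_\tau g_\tau\prod_i(R')^{1-\tau_i}v^{|\tau|}$ has no zeros in $|v|\le1$. So its value at $v=1$ lies in $(0,2^Dg_0]$. This value, multiplied by $(R')^D$, is the integer obtained by evaluating $g$ at $R'$ variables equal to $1$. Hence $g_0\ge(2R')^{-D}$, and likewise $f_0\ge(2R)^{-D}$. By \eqref{eq:q}, we get $q\ge(8ec_1)^{-D}$. For small $c_1$, this gives $(|\Omega|+3)|Y|+1\le0.4q$. Since $M\le q/2$, the last expression in \eqref{eq:rule} is nonnegative too.
\end{proof}

\section{Applications to restriction coefficients}\label{sec:proofs}
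We are now ready to prove the theorems from the introduction. We take $c_0$ small in terms of $C_0$, $C_1$, and $c_1$. The hypotheses then force $\Delta$ to be large. We write $D=|\beta|=\Delta+m$, and we round the parameters $R,R'$ up to integers.

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
If $t_\lambda^\mu$, $a_\lambda^\mu$, or $u_\lambda^\mu$ is nonzero, then \eqref{eq:lee} follows from \eqref{eq:sizes}. Inequality \eqref{eq:lee} is preserved when $\lambda$ is enlarged, so \eqref{eq:rb} gives the same conclusion for $b_\lambda^\mu$. For $r_\lambda^\nu$, it is \cite[Theorem~2]{Lee}.

Conversely, assume \eqref{eq:lee}, and let $m=\min(\Delta,|\mu|)$. There is a partition $\rho\subseteq\lambda\cap\mu$ with $|\rho|=|\mu|-m$. Choose $\alpha,\beta$ with $c^\lambda_{\rho\beta}c^\mu_{\rho\alpha}>0$, and let $g$ be the degree $D$ part of $s_\alpha[G]$. By Theorem~\ref{thm:schur} and Proposition~\ref{prop:G}, the functions $s_\beta$ and $g$ are zero-free with parameters satisfying
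\begin{equation}\label{eq:product}
RR'\le Cw(\lambda)\max\bigl(\sqrt{w(\mu)},\,D/m\bigr).
\end{equation}
Here $D/m$ is either $2$ or $D/|\mu|$, so $RR'\le C\sqrt{c_0}\,D\le c_1D$. By Theorem~\ref{thm:pairing}(a), this term of \eqref{eq:t} is positive. Hence $t_\lambda^\mu>0$. By \eqref{eq:a} and \eqref{eq:rb}, both $a_\lambda^\mu$ and $r_\lambda^\nu$ are at least $t_\lambda^\mu$.

For the inverse coefficients, use $\rho^T$ in \eqref{eq:u} and let $k=\lfloor D/m\rfloor\ge2$. Choose a term with positive Littlewood--Richardson factors in which $|\alpha^{k+1}|=D-km$ and $|\alpha^k|=m-|\alpha^{k+1}|$. By Proposition~\ref{prop:lie} and Theorem~\ref{thm:pairing}(a), this term is positive. Thus $|b_\lambda^\mu|\ge|u_\lambda^\mu|>0$.
\end{proof}

\begin{exam}\label{ex:sharp}
Let $k\ge3$. Let $\lambda$ have $k$ rows of length $6k^2$, and let $\mu$ have $3k^2$ rows of length $k$. Then $|\lambda|=2|\mu|=6k^3$, so \eqref{eq:lee} holds. We have $w(\lambda)^2w(\mu)=12\Delta^2$ and $w(\lambda)/|\mu|=2/k$.

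In $k$ variables, $s_\mu[H_+]$ enumerates semistandard tableaux of shape $\mu$ whose entries are nonconstant monomials. At most $k^2$ of these monomials have degree less than $3$. So each column has total degree at least $7k^2$, and each tableau has total degree at least $7k^3>|\lambda|$. Therefore, $t_\lambda^\mu=a_\lambda^\mu=0$.
\end{exam}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
(a) Consider a term of \eqref{eq:a} or \eqref{eq:u} that does not vanish for degree reasons. By Theorem~\ref{thm:schur} and Propositions~\ref{prop:lie} and~\ref{prop:G}, the two sides of its last inner product are zero-free with
\[RR'\le Cw(\lambda)\max\bigl(\sqrt{w(\mu)},\,\log^7|\lambda|\bigr)\le C\sqrt{c_0}\,\Delta\le c_1D.\]
Also, $\ell(\beta)\le w(\lambda)\le D/\log D$. So Theorem~\ref{thm:pairing}(b) applies with $M=0$. Summing over Littlewood--Richardson tableaux shows that $a_\lambda^\mu$ and $|u_\lambda^\mu|$ are in $\SP$.

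A vertical strip of $\lambda$ has at most $w(\lambda)\le\Delta/2$ boxes. So every term of the formula \eqref{eq:rb} for $|b_\lambda^\mu|$ satisfies the hypothesis with $4c_0$ in place of $c_0$. This proves (a).

(b) Let $w=\max(w(\lambda),w(\mu))$ and $n_0=\min(\Delta,|\mu|)$. Since $\Delta\le|\lambda|\le w^2$, the hypothesis gives
\[w\log|\lambda|\le c_0n_0\qquad\text{and}\qquad w^3\le2c_0\Delta^2.\]
A horizontal strip of $\mu$ has at most $w\le|\mu|/2$ boxes. So every term of the formula \eqref{eq:rb} for $r_\lambda^\mu$ satisfies the hypothesis with $2c_0$ in place of $c_0$. It is therefore enough to treat $t_\lambda^\mu$.

By \eqref{eq:product}, there is a constant integer $C_2$ such that Theorem~\ref{thm:pairing}(b) applies to every term of \eqref{eq:t} with $m_0\le m\le\Delta$, where $m_0=C_2w$. If $|\mu|-|\lambda\cap\mu|\ge m_0$, then we are done. Otherwise, we must also count
\[S=\sum_{|\mu|-|\rho|<m_0}\langle s_{\lambda/\rho},s_{\mu/\rho}[G]\rangle.\]

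Expand $s_{\lambda/\rho}$ as a $w\times w$ Jacobi--Trudi determinant. Then $S$ becomes a signed count of triples consisting of a partition $\rho$, a permutation in $\Sym_w$, and a semistandard tableau of shape $\mu/\rho$ filled with monomials in $w$ variables. Such a tableau is determined by its shape and an $m_0\times w$ matrix of exponents with sum at most $\Delta+m_0$. Thus $S$ is a sum of
\[M=\binom{2w}w\,w!\,\binom{m_0w+\Delta+m_0}{\Delta+m_0}\le\Bigl(\frac{Cw^2}\Delta\Bigr)^{\Delta+m_0}\]
explicit terms in $\{-1,0,1\}$. Adding $1$ to each term shows that $S+M$ is in $\SP$. We will subtract $M$ from one of the other terms of \eqref{eq:t}.

Let $m=\lfloor n_0/\log|\lambda|\rfloor$, so that $m_0\le m\le n_0$. Remove boxes from the bottom of $\lambda\cap\mu$ to obtain a partition $\rho$ of size $|\mu|-m$. Fill each column of $\lambda/\rho$ and of $\mu/\rho$ with $1,2,3,\ldots$ from the top. The results are Littlewood--Richardson tableaux; let $\beta$ and $\alpha$ be their contents.

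For this term, let $f=s_\beta$ and let $g$ be the degree $D$ part of $s_\alpha[G]$. The hook length formula gives $f_0\ge(2w)^{-D}$. Splitting $D$ into $m$ nearly equal parts, we also get
\[g_0\ge(2w)^{-m}\,[t^D]\phi(t)^m\ge(2w)^{-m}(2D/m)^{-D}.\]
By the choice of $m$, we have $(2w)^m\le C^D$ and $m/w\ge w^2/(2c_0\Delta)$. Hence,
\[2^{-D-1}D!\,f_0g_0\ge\Bigl(\frac m{Cw}\Bigr)^D\ge\Bigl(\frac{w^2}{Cc_0\Delta}\Bigr)^{\Delta+m}\ge M\]
for small $c_0$. By Theorem~\ref{thm:pairing}(b), this term minus $M$ is in $\SP$. Adding $S+M$ and the remaining terms with $m\ge m_0$ gives $t_\lambda^\mu$, as desired.
\end{proof}

\end{document}
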